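\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Cov}{\mathrm{Cov}_0}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Cusped triangle groups and Blaschke products]{Mating cusped triangle groups with Blaschke products: an explicit model}
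\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo, Mj and Mukherjee that the Fuchsian $(p,q,\infty)$-triangle group, $p,q\geq 3$, can be mated with a pair of Blaschke products by an algebraic correspondence. When the Blaschke products are power maps, we write the correspondence down and derive its dynamics from the inequality of arithmetic and geometric means. One standard quasiconformal surgery then gives the general case. The proof uses no David homeomorphisms, no conformal welding, and no removability theorem for limit sets.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_sec}

Fatou \cite{Fat29} proposed that Kleinian groups and iterated rational maps be studied together, as instances of algebraic correspondences. Bullett and Penrose \cite{BP94} found the first correspondences that act as a group on one part of the sphere and as a polynomial on the rest. Such \emph{matings} are now known for Hecke groups and parabolic rational maps \cite{BLLM24}, and for many genus zero orbifold groups and polynomials \cite{MM25,LLM24}.

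Luo, Mj and Mukherjee \cite{LMM26a} added the $(p,q,\infty)$-triangle groups with $p,q\geq3$ to this list, by mating them with pairs of Blaschke products. They encode the group in two circle maps. These have parabolic points, so their conjugacies with the Blaschke products are not quasisymmetric. The gluing therefore requires the David extension and removability theorems of \cite{LMMN25} and the David Integrability Theorem. A welding argument from \cite{LLM24} then shows that the outcome is algebraic.

There are two closely related constructions. Bullett, Lomonaco and Ratis Laude \cite{BLR26}, in work announced in \cite[\S 5.2]{LM25}, mate the same groups with pairs of parabolic rational maps by surgery on pinched polynomial-like maps. They note that their technique also produces some of the correspondences of \cite{LMM26a}. In \cite{LMM26b}, all non-uniform lattices are mated with hyperbolic polynomials of suitable degree, again by David surgery, through correspondences that need not be algebraic.

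In this note, we reprove the theorem of \cite{LMM26a} without ever gluing the group to a map. We start from an algebraic correspondence and find the group inside it. There are three steps.

\begin{enumerate}[leftmargin=8mm]
\item \textbf{Explicit:} For the power maps $z^{q-1},z^{p-1}$, the correspondence is defined by
\begin{equation}\label{model_eqn}
P(z)=\frac{p^p\,z}{(z+p-1)^p},\qquad Q(z)=\frac{q^q\,z^{q-1}}{((q-1)z+1)^q}.
\end{equation}
The inequality of arithmetic and geometric means shows that the relevant branches contract Euclidean distances in the coordinate $\log z$. Iterating them produces two Jordan disks that carry the power maps.
\smallskip

\item \textbf{Group theoretic:} On the complement of these disks, the deck groups of $P$ and $Q$ are generated by two rotations. Their product is parabolic, because $z^d$ has no invariant proper arc on the circle.
\smallskip

\item \textbf{Quasiconformal:} We replace the power maps by the given Blaschke products. This changes $P$ and $Q$ only on compact subsets of the interiors of the two disks, so the parabolic point plays no role.
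\end{enumerate}

Several ingredients have precedents. Compositions of two covering correspondences go back to Bullett \cite{Bul00}, and the form of the mating is taken from \cite{LMM26a,BLR26}. Particular rational maps were used as the source of matings in \cite{BP94,BF05} and, for $\overline{z}^d$ and Hecke groups, in \cite[Appendix~B]{LLMM21}. Belyi polynomials that are univalent on a disk are the subject of \cite{LMaM25}. The limit taken in step~1 is the usual construction of the inverse B\"ottcher map (cf.\ \cite[\S 9]{Mil06}), and step~3 is the classical surgery in an attracting basin (cf.\ \cite{DH85,McM88}). Our contribution is the contraction property of the pair~\eqref{model_eqn}, which controls the limit set up to and including the parabolic point, and the resulting route to the theorem.

In Section~\ref{prelim_sec}, we fix notation, list the classical theorems that we use, and reduce the problem to four conditions on a pair of rational maps. Sections~\ref{model_sec}, \ref{group_sec} and~\ref{surgery_sec} carry out the three steps. The two numbered assertions below spell out what it means to combine the group with the Blaschke products; they are the properties established in \cite[\S 4.6]{LMM26a}.

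\begin{mainthm}
Let $p,q\geq3$, and let $\Gamma$ be a Fuchsian group acting on $\D$ with signature $(0;p,q,\infty)$. Let $\beta_{1,2},\beta_{2,1}$ be Blaschke products of degrees $q-1,p-1$ that fix $0$ and $1$. Put $B_1:=\beta_{2,1}\circ\beta_{1,2}$ and $B_2:=\beta_{1,2}\circ\beta_{2,1}$.

Then there are rational maps $P,Q$ of degrees $p,q$ such that the algebraic correspondence $\fC:=\Cov^P\circ\Cov^Q$ combines $B_1,B_2$ with $\Gamma$. That is, there is a partition $\widehat{\C}=\cK\sqcup\cT$, invariant under $\fC$ and $\fC^{-1}$, with the following properties.
\begin{enumerate}[leftmargin=8mm]
\item $\cK$ is the union of two closed Jordan disks $\cK_1,\cK_2$ meeting in one point. There are homeomorphisms $Y_j:\overline{\D}\to\cK_j$, conformal on $\D$, such that $Y_1\circ B_1\circ Y_1^{-1}$ is a branch of $\fC$ and $Y_2\circ B_2\circ Y_2^{-1}$ is a branch of $\fC^{-1}$.

\item There are a conformal isomorphism $\Phi:\D\to\cT$ and generators $a,b$ of $\Gamma$, of orders $p,q$, such that
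\[
\fC(\Phi(z))=\{\Phi(a^kb^l(z)):\ 0<k<p,\ 0<l<q\},\qquad z\in\D.
\]
The map $\Phi$ carries the orbits of $\Gamma$ onto the grand orbits of $\fC$ in $\cT$.
\end{enumerate}
\end{mainthm}

\section{Covering correspondences and realizations}\label{prelim_sec}

\subsection{Notation and classical tools}\label{tools_subsec}

For a rational map $R$, the \emph{deleted covering correspondence} $\Cov^R$ is the closure in $\widehat{\C}\times\widehat{\C}$ of the relation
\[
\{(z,w):R(z)=R(w),\ z\neq w\}.
\]
Thus $\Cov^R(z)$ is the fiber of $R$ through $z$, with one copy of $z$ removed. Correspondences are composed as relations, from right to left. The grand orbits of a correspondence are the classes of the equivalence relation that it generates.

Besides elementary function theory, we use the following.
\begin{enumerate}[leftmargin=8mm]
\item \textbf{Carath\'eodory's theorem} \cite[Chapter~2]{Pom92}: a conformal map of $\D$ onto a Jordan domain extends to a homeomorphism of the closures.

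\item \textbf{The Measurable Riemann Mapping Theorem} \cite{Ahl06}: every measurable Beltrami coefficient $\mu$ on $\widehat{\C}$ with $\|\mu\|_\infty<1$ is that of a quasiconformal homeomorphism of $\widehat{\C}$.

\item \textbf{Basic facts on quasiconformal maps} \cite{Ahl06}: analytic curves are removable, a quasiconformal self-homeomorphism of $\D$ extends to a homeomorphism of $\overline{\D}$, and a quasiregular map with vanishing Beltrami coefficient is holomorphic.
\end{enumerate}

\subsection{The $(p,q,\infty)$-triangle group}\label{triangle_subsec}

In the upper half-plane $\Hyp$, consider the triangle bounded by the unit circle and the lines $\re t=-\cos(\pi/p)$ and $\re t=\cos(\pi/q)$. Its angles are $\pi/p$, $\pi/q$ and $0$. Composing the reflection in the circle with the reflections in the lines gives rotations $a$ and $b^{-1}$ of orders $p$ and $q$:
\begin{equation}\label{generators_eqn}
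a(t)=-2\cos\frac{\pi}{p}-\frac1t,\qquad b^{-1}(t)=2\cos\frac{\pi}{q}-\frac1t.
\end{equation}
The group $\langle a,b\rangle$ is Fuchsian of signature $(0;p,q,\infty)$, and any two groups of this signature are M\"obius conjugate (see \cite[\S 10.6]{Bea83}). We may therefore work in $\Hyp$ and take $\Gamma=\langle a,b\rangle$.

\subsection{Realizations}\label{realization_subsec}

\begin{defn}\label{realization_def}
A \emph{realization} of $(\beta_{1,2},\beta_{2,1})$ consists of rational maps $P,Q$ of degrees $p,q$ and embeddings $Y_1,Y_2:\overline{\D}\to\widehat{\C}$, conformal on $\D$, that satisfy the conditions below. Here $\cK_j:=Y_j(\overline{\D})$, $\cK:=\cK_1\cup\cK_2$, and $\cT:=\widehat{\C}-\cK$ is called the \emph{tiling set}.
\begin{enumerate}[label=(R\arabic*),leftmargin=12mm]
\item\label{R1} $\cK_1\cap\cK_2$ is the single point $Y_1(1)=Y_2(1)$.

\item\label{R2} $P\vert_{\cK_1}$ and $Q\vert_{\cK_2}$ are injective, and $P^{-1}(P(\cK_1))=Q^{-1}(Q(\cK_2))=\cK$.

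\item\label{R3} $Q\circ Y_1=Q\circ Y_2\circ\beta_{1,2}$ and $P\circ Y_2=P\circ Y_1\circ\beta_{2,1}$.

\item\label{R4} There is a conformal isomorphism $\Phi:\Hyp\to\cT$ such that the fibers of $P\circ\Phi$ are the orbits of $\langle a\rangle$, and the fibers of $Q\circ\Phi$ are the orbits of $\langle b\rangle$.
\end{enumerate}
\end{defn}

\begin{lem}\label{reduction_lem}
A realization of $(\beta_{1,2},\beta_{2,1})$ satisfies the conclusions of the Main Theorem.
\end{lem}

\begin{proof}
By~\ref{R2}, each of $\cK$ and $\cT$ is a union of fibers of $P$, and also of $Q$. So both sets are invariant under $\fC$ and under $\fC^{-1}=\Cov^Q\circ\Cov^P$. By~\ref{R1} and~\ref{R3},
\[
Y_2(\beta_{1,2}(z))\in\Cov^Q(Y_1(z)),\qquad Y_1(\beta_{2,1}(z))\in\Cov^P(Y_2(z))
\]
for $z\in\overline{\D}-\{1\}$, and hence also for $z=1$ by continuity. Composing these relations in the two possible orders gives assertion~(1).

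By~\ref{R4}, $\Cov^P(\Phi(t))=\{\Phi(a^k(t)):0<k<p\}$, and similarly for $Q$ and $b$. This gives the formula in assertion~(2). The elements $a^kb^l$ in that formula generate $\Gamma$, since $a=(a^2b)(ab)^{-1}$. The statement about grand orbits follows.
\end{proof}

\section{An explicit model for power maps}\label{model_sec}

The formulas~\eqref{model_eqn} are found by counting critical points. In a realization of $(z^{q-1},z^{p-1})$, the map $P$ has local degree $p-1$ at $Y_2(0)$, local degree $p$ at a point of $\cT$, and one further critical point where $\cK_1$ meets $\cK_2$. Placing $Y_1(0)$, $Y_2(0)$ and the meeting point at $0$, $\infty$ and $1$ leads to the following maps.

\subsection{A Belyi map and an inequality}\label{belyi_subsec}

Let $n\geq3$ and $m:=n-1$. Set
\[
R(z)=R_n(z):=z\left(\frac{n}{z+m}\right)^n,\qquad L(z):=\frac{zR'(z)}{R(z)}=\frac{m(1-z)}{z+m}.
\]
The map $R$ has degree $n$, and $R^{-1}(0)=\{0,\infty\}$. Its critical points are $1,\infty,-m$, with local degrees $2,m,n$ and critical values $1,0,\infty$, respectively.

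\begin{lem}\label{amgm_lem}
\noindent
\begin{enumerate}[leftmargin=8mm]
\item $R$ is injective on $\overline{\D}$.
\item For $z\in\C-\{-m\}$, we have
\begin{equation}\label{amgm_eqn}
|R(z)|^{2/n}\leq 1+\frac{|L(z)|^2}{m},
\end{equation}
with equality if and only if $|z|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
1) For $0<\theta<2\pi$,
\[
\frac{d}{d\theta}\arg R(e^{i\theta})=\re L(e^{i\theta})=\frac{m(m-1)(1-\cos\theta)}{|e^{i\theta}+m|^2}>0.
\]
As $R$ has one zero and no pole in $\overline{\D}$, the total increase of the argument is $2\pi$. So $R$ is injective on $\bS^1$. By the argument principle, it maps $\D$ bijectively onto the inside of the Jordan curve $R(\bS^1)$.

2) We have
\[
1+\frac Lm=\frac{n}{z+m},\qquad 1-L=z\cdot\frac{n}{z+m},\qquad\textrm{so}\quad R=\Big(1+\frac Lm\Big)^m(1-L).
\]
The inequality of arithmetic and geometric means now gives
\[
|R|^{2/n}\leq\frac{m\,|1+L/m|^2+|1-L|^2}{n}=1+\frac{|L|^2}{m}.
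\]
Equality holds exactly when $|1+L/m|=|1-L|$, that is, when $|z|=1$.
\end{proof}

\subsection{A contracting branch}\label{contraction_subsec}

Let $\Pi:=\{s\in\C:\re s\leq0\}$. A map on $\Pi$ or $\overline{\D}$ is called holomorphic if it is holomorphic on a neighborhood of that set.

\begin{lem}\label{contraction_lem}
There is an injective holomorphic map $g=g_n:\Pi\to\Pi$ with the following properties.
\begin{enumerate}[leftmargin=8mm]
\item\label{g_cov} $\Cov^R(e^s)=\{e^{-g(s+2\pi ik)}:k\in\Z\}$, and $e^{g(s)}\in\D\cup\{1\}$.

\item\label{g_per} $g(0)=0$, $g(s+2\pi im)=g(s)+2\pi i$, and $g(s)-s/m$ is bounded.

\item\label{g_contr} $|g'|\leq1$, and for each $\epsilon\in(0,1)$ there is $\vartheta\in(0,1)$ such that
\[
|g(s)-g(t)|\leq\max\{\epsilon,\ \vartheta|s-t|\},\qquad s,t\in\Pi.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in\overline{\D}-\{0\}$, so that $R(z)\neq0,\infty$. The points of $\Cov^R(z)$ are the $m$ roots $w$ of the polynomial
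\[
\frac{z(w+m)^n-w(z+m)^n}{w-z}.
\]
These roots are simple. Indeed, a multiple root would be a critical point of $R$ with value $R(z)$, which forces $w=1$ and then $z=1$; but $R$ has local degree only $2$ at $1$. By Lemma~\ref{amgm_lem}(1), all the roots satisfy $|w|>1$, except for the root $w=1$ when $z=1$.

By the implicit function and monodromy theorems, there is a holomorphic function $w$ on $\Pi$ with $w(s)\in\Cov^R(e^s)$ and $w(0)=1$. As $z\to0$, the roots tend to $\infty$, where $R$ has a zero of order $m$. So they are permuted cyclically when $z$ winds once around $0$. Therefore the $m$ roots are $w(s+2\pi ik)$, $0\leq k<m$, and $1/w(s)$ is a holomorphic function of $u:=e^{s/m}\in\overline{\D}$ whose only zero is a simple one at $u=0$. Thus $w=e^{-g}$, where
\[
g(s)=\frac sm+\psi(e^{s/m}),\qquad \psi\ \textrm{is holomorphic on}\ \overline{\D},\quad \psi(1)=0.
\]
This gives \eqref{g_cov} and \eqref{g_per}. If $g(s)=g(t)$, then $R(e^s)=R(e^t)$, so $t=s+2\pi ik$ with $k\in\Z$. Since the roots are distinct, $m$ divides $k$, and then $k=0$ by~\eqref{g_per}. So $g$ is injective.

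Logarithmic differentiation of $R(w(s))=R(e^s)$ gives
\[
-g'(s)\,L(w(s))=L(e^s).
\]
Let $s\in i\R-2\pi im\Z$. Then $|e^s|=1<|w(s)|$. So~\eqref{amgm_eqn} is an equality at $e^s$ and is strict at $w(s)$, while its left side is the same at both points. Hence $|L(e^s)|<|L(w(s))|$; that is, $|g'(s)|<1$. Now $g'(s)=(1+u\psi'(u))/m$ is a holomorphic function of $u\in\overline{\D}$. By the maximum principle, its modulus is less than $1$ on $\overline{\D}-\{1\}$. In particular, $|g'|\leq1$ on $\Pi$.

Given $\epsilon$, compactness of $\overline{\D}$ yields $\vartheta_0<1$ such that $|g'|\leq\vartheta_0$ outside the disks of radius $\epsilon/4$ centered at the points of $2\pi im\Z$. A segment of length at least $\epsilon$ has at least half of its length outside these disks. Integrating along $[s,t]\subset\Pi$ gives~\eqref{g_contr} with $\vartheta=(1+\vartheta_0)/2$.
\end{proof}

\subsection{Two Jordan disks}\label{disks_subsec}

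From now on, $P(z):=R_p(z)$ and $Q(z):=R_q(1/z)$ are the maps~\eqref{model_eqn}, and $d:=(p-1)(q-1)$.

\begin{prop}\label{disks_prop}
There are embeddings $Y_1,Y_2:\overline{\D}\to\widehat{\C}$, conformal on $\D$, such that $(P,Q,Y_1,Y_2)$ satisfies \ref{R1}--\ref{R3} for the pair $(z^{q-1},z^{p-1})$. Moreover, $Y_1(0)=0$, $Y_2(0)=\infty$, $Y_1(1)=Y_2(1)=1$, and both $Y_1$ and $1/Y_2$ take values in $\D\cup\{1\}$.
\end{prop}

\begin{proof}
Let $G:=g_q\circ g_p:\Pi\to\Pi$. By Lemma~\ref{contraction_lem}, $G$ is injective, fixes $0$, and satisfies
\[
G(s+2\pi id)=G(s)+2\pi i,\qquad |G(s)-s/d|\leq C
\]
for some constant $C$. By induction, the maps $G_k(s):=G^{\circ k}(d^ks)$ commute with translation by $2\pi i$ and satisfy $|G_k(s)-s|\leq2C$. Given $\epsilon$, take $\vartheta$ as in Lemma~\ref{contraction_lem}\eqref{g_contr} for $g_p$. As $|g_q'|\leq1$, the same estimate holds for $G$. Applying it $k$ times, we get
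\[
|G_{k+l}(s)-G_k(s)|=\big|G^{\circ k}(G_l(d^ks))-G^{\circ k}(d^ks)\big|\leq\max\{\epsilon,\ 2C\vartheta^k\}
\]
for all $l\geq0$ and $s\in\Pi$. Hence $G_k$ converges uniformly to a continuous map $\phi_1:\Pi\to\Pi$, holomorphic in the interior, with
\[
\phi_1(s)=G(\phi_1(ds)),\qquad|\phi_1(s)-s|\leq2C.
\]
Suppose that $\phi_1(s)=\phi_1(t)$. Since $G$ is injective, $\phi_1(d^ks)=\phi_1(d^kt)$ for every $k$. So $d^k|s-t|\leq4C$ for every $k$, and $s=t$. Thus $\phi_1$ is injective on all of $\Pi$.

Define $\phi_2$ by the first of the following equations; the second then follows:
\begin{equation}\label{phi_eqn}
\phi_2(s)=g_p\big(\phi_1((p-1)s)\big),\qquad\phi_1(s)=g_q\big(\phi_2((q-1)s)\big).
\end{equation}
Each $\phi_j$ is injective, fixes $0$, commutes with translation by $2\pi i$, and is at bounded distance from the identity. Therefore
\[
Y_1(e^s):=e^{\phi_1(s)},\quad Y_1(0):=0,\qquad Y_2(e^s):=e^{-\phi_2(s)},\quad Y_2(0):=\infty
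\]
define embeddings of $\overline{\D}$ that are conformal on $\D$ and fix $1$.

By~\eqref{phi_eqn} and Lemma~\ref{contraction_lem}\eqref{g_cov}, the maps $Y_1$ and $1/Y_2$ take values in $\D\cup\{1\}$. This gives~\ref{R1} and, with Lemma~\ref{amgm_lem}(1), the injectivity in~\ref{R2}. The same two facts show that
\[
\Cov^P(Y_1(z))=\{Y_2(\zeta):\zeta^{p-1}=z\},\qquad
\Cov^Q(Y_2(z))=\{Y_1(\zeta):\zeta^{q-1}=z\}
\]
for $z\in\overline{\D}-\{0\}$. These formulas also hold for $z=0$, since $R_n^{-1}(0)=\{0,\infty\}$. They give~\ref{R3} and the rest of~\ref{R2}.
\end{proof}

\section{Which group acts on the tiling set?}\label{group_sec}

We keep the maps of Proposition~\ref{disks_prop} and verify~\ref{R4}. Note that $\partial\cT=\partial\cK_1\cup\partial\cK_2$. We write $\overline{\Hyp}:=\Hyp\cup\R\cup\{\infty\}$.

\subsection{Two rotations}\label{rotations_subsec}

\begin{lem}\label{uniformization_lem}
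There is a conformal isomorphism $\Phi:\Hyp\to\cT$, extending continuously to $\overline{\Hyp}$, with the following properties.
\begin{enumerate}[leftmargin=8mm]
\item The fibers of $P\circ\Phi$ and $Q\circ\Phi$ in $\overline{\Hyp}$ are the orbits of rotations $\sigma,\tau\in\mathrm{Aut}(\Hyp)$ through the angles $2\pi/p$ and $2\pi/q$, respectively.

\item $\Phi(0)=\Phi(\infty)=1$, and $\Phi$ maps $(0,\infty)$ and $(-\infty,0)$ bijectively onto $\partial\cK_1-\{1\}$ and $\partial\cK_2-\{1\}$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
1) By~\ref{R2}, $U:=\widehat{\C}-P(\cK_1)$ is a Jordan domain and $\cT=P^{-1}(U)$. The critical value $0$ of $P$ lies outside $\overline{U}$, the critical value $1$ lies on $\partial U$, and the critical value $\infty\in U$ has a single preimage. Let $X:\overline{\D}\to\overline{U}$ be a Riemann map with $X(0)=\infty$, extended by Carath\'eodory's theorem. By the classification of coverings of a punctured disk, there is a conformal isomorphism $\Phi_0:\D\to\cT$ with
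\[
P(\Phi_0(z))=X(z^p).
\]
The cluster set of $\Phi_0$ at $\xi\in\bS^1$ is connected and lies in the finite set $P^{-1}(X(\xi^p))$, so it is a point. Thus $\Phi_0$ extends continuously to $\overline{\D}$, and maps $\bS^1$ onto $\partial\cT=P^{-1}(\partial U)$.

The same reasoning applies to $Q$. Since Riemann maps of $\cT$ differ by M\"obius maps, (1) holds for every conformal isomorphism $\Phi:\Hyp\to\cT$.

2) Each point of $\partial U$ has $p$ preimages under $P\circ\Phi$. Under $P$ it also has $p$ preimages, except for the point $1$, which has $p-1$. Hence exactly one point of $\partial\cT$ has two preimages under $\Phi$, and all the others have one. The exceptional point is $1$, because $\partial\cT-\{1\}$ is disconnected while a circle minus one point is connected. The two arcs complementary to $\Phi^{-1}(1)$ therefore map bijectively onto the two components of $\partial\cT-\{1\}$. Precomposing $\Phi$ with an automorphism of $\Hyp$ gives~(2).
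\end{proof}

\subsection{The product of the rotations is parabolic}\label{parabolic_subsec}

\begin{prop}\label{model_prop}
The quadruple $(P,Q,Y_1,Y_2)$ is a realization of $(z^{q-1},z^{p-1})$.
\end{prop}

\begin{proof}
As $P$ is injective on $\cK_1$, the fiber $(P\circ\Phi)^{-1}(1)$ contains $0$ and $\infty$ but no positive number. So $(0,\infty)$ is one of the $p$ arcs into which this $\sigma$-orbit cuts $\partial\Hyp$. Likewise, $(-\infty,0)$ is one of the $q$ arcs cut out by a $\tau$-orbit. As both rotations are counter-clockwise, $\sigma(0)=\infty$ and $\tau(\infty)=0$. Moreover,
\begin{equation}\label{sides_eqn}
\sigma^{-1}\big((0,\infty)\big)\subset(-\infty,0),\qquad\tau\big((-\infty,0)\big)\subset(0,\infty).
\end{equation}

An automorphism of $\Hyp$ sending $0$ to $\infty$ has the form $t\mapsto x-\lambda^2/t$ with $x\in\R$ and $\lambda>0$. If it fixes $t_*\in\Hyp$, then $|t_*|=\lambda$, $x=2\re t_*$, and its multiplier at $t_*$ is $\lambda^2/t_*^2$. The multipliers of $\sigma$ and $\tau^{-1}$ are $e^{2\pi i/p}$ and $e^{-2\pi i/q}$. Hence, for some $\lambda_1,\lambda_2>0$,
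\[
\sigma(t)=-2\lambda_1\cos\frac\pi p-\frac{\lambda_1^2}{t},\qquad
\tau^{-1}(t)=2\lambda_2\cos\frac\pi q-\frac{\lambda_2^2}{t}.
\]
It follows that $\sigma\tau(t)=\kappa t-c$, where $\kappa=\lambda_1^2/\lambda_2^2$ and $c>0$.

We claim that $\kappa=1$. The maps $\zeta_1:=Y_1^{-1}\circ\Phi$ on $(0,\infty)$ and $\zeta_2:=Y_2^{-1}\circ\Phi$ on $(-\infty,0)$ are continuous bijections onto $\bS^1-\{1\}$. By~\ref{R3} and the injectivity in~\ref{R2}, for $t>0>t'$ we have
\begin{equation}\label{angles_eqn}
\begin{aligned}
t,t'\ \textrm{in the same $\tau$-orbit}&\ \Longrightarrow\ \zeta_2(t')=\zeta_1(t)^{q-1},\\
t,t'\ \textrm{in the same $\sigma$-orbit}&\ \Longrightarrow\ \zeta_1(t)=\zeta_2(t')^{p-1}.
\end{aligned}
\end{equation}
If $\kappa\neq1$, then $\sigma\tau$ fixes $t_0:=c/(\kappa-1)$.

Suppose that $\kappa>1$. Then $I:=[t_0,\infty)\subset(0,\infty)$ is invariant under $\sigma\tau$. For $t\in I$, the point $\tau(t)=\sigma^{-1}(\sigma\tau(t))$ is negative by~\eqref{sides_eqn}. So $\zeta_1(\sigma\tau(t))=\zeta_1(t)^d$ by~\eqref{angles_eqn}.

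Suppose that $\kappa<1$. Then $I:=(-\infty,t_0]\subset(-\infty,0)$ is invariant under $(\sigma\tau)^{-1}$. For $t\in I$, the point $\sigma^{-1}(t)=\tau((\sigma\tau)^{-1}(t))$ is positive by~\eqref{sides_eqn}. So $\zeta_2((\sigma\tau)^{-1}(t))=\zeta_2(t)^d$ by~\eqref{angles_eqn}.

In either case, $z^d$ maps a non-degenerate arc of $\bS^1-\{1\}$ into itself. This is impossible, since the iterated images of any such arc eventually cover $\bS^1$.

Thus $\lambda_1=\lambda_2$. Replacing $\Phi(t)$ by $\Phi(\lambda_1t)$ turns $\sigma,\tau$ into the generators $a,b$ of~\eqref{generators_eqn}, which proves~\ref{R4}.
\end{proof}

\section{From power maps to arbitrary Blaschke products}\label{surgery_sec}

\subsection{Conjugacies near the circle}\label{conjugacy_subsec}

Write $\beta_1:=\beta_{1,2}$ and $\beta_2:=\beta_{2,1}$. Let $m_j:=\deg\beta_j\geq2$ and $j^*:=3-j$. The next lemma is the standard pullback argument, applied to a cycle of two disks.

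\begin{lem}\label{conjugacy_lem}
There are homeomorphisms $h_1,h_2:\overline{\D}\to\overline{\D}$, quasiconformal on $\D$ and fixing $1$, and a radius $\rho<1$, such that
\begin{equation}\label{conjugacy_eqn}
\beta_j(h_j(z))=h_{j^*}(z^{m_j}),\qquad\rho\leq|z|\leq1,\quad j\in\{1,2\}.
\end{equation}
\end{lem}

\begin{proof}
Choose $r<1$ such that $\{|z|<r\}$ contains the critical values of $\beta_1\vert_\D$ and $\beta_2\vert_\D$. Define
\[
E_j^0=V_j^0:=\{|z|\leq r\},\qquad E_j^{k+1}:=\{z:z^{m_j}\in E_{j^*}^k\},\qquad V_j^{k+1}:=\beta_j^{-1}(V_{j^*}^k).
\]
By the Schwarz lemma, $V_j^k\subset\Int V_j^{k+1}$ and $\bigcup_kV_j^k=\D$. By the Riemann--Hurwitz formula, each $V_j^k$ is a closed disk with analytic boundary. The same is true of the $E_j^k$.

Choose orientation-preserving diffeomorphisms $h_j:E_j^1\to V_j^1$ that are the identity on $E_j^0$ and satisfy $\beta_j(h_j(z))=z^{m_j}$ on $\partial E_j^1$. Suppose that $h_j:E_j^k\to V_j^k$ has been defined for $j\in\{1,2\}$, and that the equation in~\eqref{conjugacy_eqn} holds on $\partial E_j^k$. The maps
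\[
z\mapsto h_{j^*}(z^{m_j})\ \textrm{ on }\ E_j^{k+1}-\Int E_j^k\qquad\textrm{and}\qquad\beta_j\ \textrm{ on }\ V_j^{k+1}-\Int V_j^k
\]
are unbranched coverings of degree $m_j$ of the same annulus. So $h_j$ extends over $E_j^{k+1}$ as an isomorphism of these coverings, with no increase in the largest dilatation of $h_1,h_2$. In the limit we get quasiconformal self-homeomorphisms of $\D$. Their extensions to $\overline{\D}$ satisfy~\eqref{conjugacy_eqn}.

Finally, let $\omega_j:=h_j^{-1}(1)$. As $\beta_j(1)=1$, equation~\eqref{conjugacy_eqn} gives $\omega_j^{m_j}=\omega_{j^*}$. Hence the maps $z\mapsto h_j(\omega_jz)$ fix $1$ and still satisfy~\eqref{conjugacy_eqn}.
\end{proof}

\subsection{Deforming the model}\label{deformation_subsec}

\begin{proof}[Proof of the Main Theorem]
Let $(P,Q,Y_1,Y_2)$ be the realization of Proposition~\ref{model_prop}. Put $Z_j:=Y_j\circ h_j^{-1}:\overline{\D}\to\cK_j$, and define
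\begin{align*}
\widetilde P&:=\begin{cases}
P\circ Z_1\circ\beta_{2,1}\circ Z_2^{-1}&\textrm{on }\cK_2,\\
P&\textrm{elsewhere},
\end{cases}\\
\widetilde Q&:=\begin{cases}
Q\circ Z_2\circ\beta_{1,2}\circ Z_1^{-1}&\textrm{on }\cK_1,\\
Q&\textrm{elsewhere}.
\end{cases}
\end{align*}
For $\rho\leq|z|\leq1$, equation~\eqref{conjugacy_eqn} and~\ref{R3} give
\[
\widetilde P(Y_2(z))=P(Y_1(z^{p-1}))=P(Y_2(z)).
\]
So $\widetilde P=P$ outside a compact subset of $\Int\cK_2$, and therefore $\widetilde P$ is quasiregular on $\widehat{\C}$. Since $\widetilde P(\cK_2)=P(\cK_1)$, the fibers over $P(\cT)$ are unchanged, and $\widetilde P$ has degree $p$. The same holds for $\widetilde Q$, with the indices exchanged. By construction, $(\widetilde P,\widetilde Q,Z_1,Z_2)$ satisfies \ref{R1}--\ref{R4} for $(\beta_{1,2},\beta_{2,1})$, with the same map $\Phi$. It remains to make these four maps holomorphic.

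Let $\mu$ be the Beltrami coefficient of $Z_j^{-1}$ on $\Int\cK_j$, $j\in\{1,2\}$, and zero elsewhere. Let $\nu_P$ be the Beltrami coefficient of $(P\circ Z_1)^{-1}$ on $\Int P(\cK_1)$, and zero elsewhere. We claim that $\widetilde P^*\nu_P=\mu$ almost everywhere. On $\Int\cK_1$ and $\Int\cK_2$ this holds because $(P\circ Z_1)^{-1}\circ\widetilde P$ equals $Z_1^{-1}$ and $\beta_{2,1}\circ Z_2^{-1}$, respectively. At every other point, $\widetilde P$ is holomorphic and takes a value outside $\Int P(\cK_1)$, so both sides vanish. Define $\nu_Q$ from $Q\circ Z_2$ in the same way; then $\widetilde Q^*\nu_Q=\mu$.

Let $\Psi,\Psi_P,\Psi_Q$ be quasiconformal homeomorphisms of $\widehat{\C}$ with Beltrami coefficients $\mu,\nu_P,\nu_Q$. Then
\[
\widehat P:=\Psi_P\circ\widetilde P\circ\Psi^{-1}\qquad\textrm{and}\qquad\widehat Q:=\Psi_Q\circ\widetilde Q\circ\Psi^{-1}
\]
are rational maps of degrees $p$ and $q$. The embeddings $\Psi\circ Z_j$ are conformal on $\D$. The map $\Psi\circ\Phi$ is conformal because $\mu=0$ on $\cT$. Hence $(\widehat P,\widehat Q,\Psi\circ Z_1,\Psi\circ Z_2)$ is a realization of $(\beta_{1,2},\beta_{2,1})$, and Lemma~\ref{reduction_lem} completes the proof.
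\end{proof}

\begin{remark}
1) The surgery does not alter $P$ on $\overline{\D}$, nor $Q$ on $\widehat{\C}-\D$, nor either map near $\overline{\cT}$. So the further structure found in \cite{LMM26a} is inherited from~\eqref{model_eqn}. The maps $\widehat P$ and $\widehat Q$ are injective on the closures of the two sides of the Jordan curve $\Psi(\bS^1)$, respectively. They share the simple critical point $\Psi(1)$, and each has a totally ramified point in the tiling set.

2) The method relies on the fact that all the pairs $(\beta_{1,2},\beta_{2,1})$ are quasiconformally conjugate to a single pair near the circle. It does not by itself reach the matings with general parabolic rational maps constructed in \cite{BLR26}.
\end{remark}

\end{document}
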